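# Optimal protection of a nuclear spin from a strongly coupled fluctuator under imperfect control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear spins next to an electronic defect are attractive quantum memories, but random flips of the electron dephase them within its relaxation time $T_1$. Decoupling the electron lifts this limit when the control is ideal. Here we find the best protection available with a real drive, whose Rabi frequency is at most $\Omega$, whose amplitude is miscalibrated, and whose detuning is known only to within $\Delta$. We first prove that a fixed periodic drive generically leaves the decay rate unimproved as $T_1$ grows. We then construct a self-similar sequence that protects the memory for every $T_1$, for an electronic spin-1/2 or spin-1. At strong hyperfine coupling $A$ it gives a coherence time of order $T_1[1+\Omega^4/(A^2(\Omega+\Delta)^2)]$. No waveform does better by more than a constant factor.

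## 1. Introduction

Many solid-state quantum registers pair a fast electronic spin with a long-lived nuclear spin, as in the Nitrogen-Vacancy (NV) center in diamond. The hyperfine coupling that gives access to the memory also exposes it to the random telegraph noise produced by electronic relaxation. Motional narrowing [2] and decoherence-protected subspaces [3] help for weakly coupled nuclei. For strongly coupled ones, Chen, Sun, Saha, Jaskula and Cappellaro [1] applied dynamical decoupling (DD) to the electron itself. Building on Ref. [4], they computed the decay rate for perfect pulses and observed a threefold gain under engineered noise.

The obstacle to larger gains is that any residual coupling must be smaller than $1/T_1$. Cohen et al. [5] found that detuning leaves such a coupling under continuous driving. They reduced it with a second drive, but higher-order terms remained, and the spin-1 case required tuning the ratio of two amplitudes. The rate derived by Burgelman et al. [6] for weak coupling also contains a detuning term that grows with $T_1$. Spectrally broadened drives [7] have been used to address a range of detunings.

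Residual couplings are a classic subject in NMR [8]. They are reduced by iterated phase cycles [9–11], by adiabatic pulses with a bandwidth proportional to $\Omega^2$ [12], and by numerically designed aperiodic waveforms [13]. Universally robust DD cancels pulse errors to any fixed order [14,15], and long-time coherence plateaus are known for suitable noise spectra [16]. To our knowledge, none of these works gives a decay rate that holds uniformly in $T_1$ under control errors, or a limit on that rate for all waveforms.

Here we obtain both, and they match up to constants. We first show that periodic drives fail, and derive a limit for arbitrary drives. We then reach this limit by extending the iteration of Tycko and Pines [10,11] to multilevel fluctuators. All results are analytical, and the proofs are in the appendices.

## 2. Fluctuator Model & Limits on Protection

### 2.1 Driven fluctuator

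The fluctuator has spin $S=1/2$ or $1$. We label its $d=2S+1$ levels by $m=0,\dots,d-1$ in order of increasing $S_z$. In the rotating frame, its Hamiltonians for the two nuclear states are

$$H_\pm=D\pm\tfrac12V+H_c(t),\qquad H_c=\tfrac12\sum_{m=0}^{d-2}\lambda_m\Omega_m(t)\,|m+1\rangle\langle m|+\text{h.c.}\tag{1}$$

The detuning $D$ and the coupling $V$ are real, diagonal and traceless. For the secular hyperfine interaction, $V=AS_z$. The complex waveforms obey $|\Omega_m(t)|\le\Omega$. The static errors $D$ and $\lambda_m$ are unknown, and we call them *admissible* if

$$|D_{m+1}-D_m|\le\Delta,\qquad \tfrac12\le\lambda_m\le1 .$$

We use the inner product $\langle X,Y\rangle=\mathrm{tr}(X^\dagger Y)/d$, with norm $\|\cdot\|_2$, and write $\|\cdot\|$ for the operator norm. Relaxation is described by a Lindblad generator $\mathcal L=\mathcal L_0/T_1$ that is self-adjoint and annihilates the identity. Its eigenvalues on traceless operators lie in $[-\eta/T_1,-1/T_1]$.

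This covers high-temperature relaxation with unequal single- and double-quantum rates, together with Markovian dephasing. The model of Ref. [1] is the *isotropic* case $\mathcal LX=(\langle1,X\rangle1-X)/T_1$. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $d$ and $\eta$.

The block $X$ of the density matrix that connects the two nuclear states obeys

$$\dot X=-i(H_+X-XH_-)+\mathcal LX.\tag{2}$$

We take $X(0)$ to be the initial electronic state, so the normalized nuclear coherence is $W(t)=\mathrm{tr}X(t)$. Without a drive, isotropic relaxation and $AT_1\gg1$ give the decay rate $(1-1/d)/T_1$, that is, $T_2^{*n}=2T_1$ or $1.5T_1$ [1].

### 2.2 Periodic drives

**Result 1.** *Fix a drive of period $P$ and amplitude factors $\lambda_m$, and let $V=AS_z$ with $AP\notin\pi\mathbb Z$. For every $D$ outside a closed set of measure zero,*

$$|W(t)|\le(\sqrt d+o(1))\,\exp\!\Big[-\Big(1-\frac1d-o(1)\Big)\frac t{T_1}\Big]\tag{3}$$

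*as $T_1\to\infty$, uniformly in $t$.*

The rate is therefore no better than the undriven one (Appendix 6.1). The reason is that the Floquet frequencies generically depend on the nuclear state. Once $T_1$ is long enough to resolve this dependence, the fluctuator is strongly coupled again.

This applies to the finite-width Knill sequence [17] used in Ref. [1], and to the periodic continuous drives of Refs. [5,6]. The statement is asymptotic, so it does not conflict with a gain at a given $T_1$.

### 2.3 Arbitrary drives

A limited drive cannot flip the electron quickly at every detuning in a wide band. The relevant frequency is

$$\Omega_*=\frac{\Omega^2}{\Omega+\Delta}.$$

**Result 2.** *Let $V=AS_z$, $AT_1\ge1$, $\lambda_m=1$ and $D=\delta S_z$. For every waveform, initial state and time,*

$$\overline{\ln|W(t)|}\;\le\;C-c\,\frac{A^2}{A^2+\Omega_*^2}\,\frac t{T_1},\tag{4}$$

*where the bar is the average over $\delta\in[-\Delta,\Delta]$.*

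The proof (Appendices 6.2 and 6.3) makes no weak-coupling or periodicity assumption.

## 3. Nested Decoupling in the Strong Coupling Regime

### 3.1 Sequence

Let $\Pi|m\rangle=|m+1\bmod d\rangle$. We call the product of $\Pi$ with an invertible diagonal matrix a *cycle*. For $d=2$, a unitary cycle is a $\pi$ pulse with arbitrary phases. For $d=3$ it is the level shift used in qutrit DD [19,20].

We start from a block of duration $\tau$ whose propagator $R$, generated by $D+H_c$, is close to some unitary cycle. The phases of that cycle may depend on the errors in any way. Shifting the phases of the drive tones turns $R$ into $\Phi R\Phi^\dagger$ with $\Phi$ diagonal. This holds exactly, whatever the values of $D$, $V$ and $\lambda_m$.

We combine $N=d^2+1$ shifted copies,

$$\mathcal N(R)=(\Phi_{N-1}R\Phi_{N-1}^\dagger)\cdots(\Phi_0R\Phi_0^\dagger),\qquad\Phi_0=1,\tag{5}$$

with the following tone phases, in units of $\pi/6$:

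| copy $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $d=2$ | 0 | 0 | 4 | 2 | 4 | | | | | |
| $d=3$, tone $m=0$ | 0 | 0 | 0 | 3 | 1 | 1 | 3 | −1 | −1 | 0 |
| $d=3$, tone $m=1$ | 0 | 0 | 0 | 3 | 4 | 4 | 6 | 8 | 8 | 9 |

The first row is the Tycko–Pines cycle, whose iteration is known to converge to an inversion [10,11].

The *nested sequence* iterates $\mathcal N$ indefinitely. To find the phase of block $n=0,1,\dots$, write $n$ in base $N$ and add the table entries for its digits. The sequence does not depend on $A$, $T_1$ or the storage time.

### 3.2 Coherence time

**Result 3.** *There are $\varepsilon_*,\theta_*>0$ with the following property. Suppose that $R$ is within $\varepsilon_*$ of a unitary cycle and that $\theta=\|V\|\tau\le\theta_*$. Then the nested sequence gives*

$$|\ln W(t)|\le C\Big(\theta+\theta^2\frac t{T_1}\Big)\tag{6}$$

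*for every initial electronic state, every $T_1$ and every $t$.*

Below a fixed threshold, control errors therefore leave no residual coupling at all (Appendices 5.1–5.3). Three features are worth noting:

- The bound is on the complex logarithm, so no error-dependent phase correction is needed.
- $V$ can be any traceless diagonal operator. This includes second-order hyperfine shifts containing $S_z^2$, which the double-quantum pulses of Ref. [1] do not average.
- $D$ may drift. It suffices that each of its values meets the condition on $R$, and that its total variation over any interval $T_1$ is at most $1/\tau$.

A chirped block with $\tau=C/\Omega_*$ meets the threshold for all admissible errors (Appendix 5.4). This leads to our main result.

Let the electron start in an eigenstate of $S_z$. Define $T_2^n$ as the time up to which $|W|\ge1/e$ for all admissible errors, and let $T_2^{\rm opt}$ be its supremum over all waveforms. For $V=AS_z$ and $AT_1\ge1$,

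$$\boxed{\;c\,T_1\Big[1+\frac{\Omega^4}{A^2(\Omega+\Delta)^2}\Big]\le T_2^{\rm opt}\le C\,T_1\Big[1+\frac{\Omega^4}{A^2(\Omega+\Delta)^2}\Big].\;}\tag{7}$$

The upper bound follows from Eq. (4). For $A\le c\Omega_*$, the lower bound follows from Eq. (6). Otherwise we apply no drive: Eq. (2) then gives $|W|\ge1-\sqrt d\,\eta t/T_1$, which suffices.

Equation (7) has no logarithmic loss in $T_1$. In the limit of long $T_1$, its ratio to the coherence time of a fixed periodic drive is generically of order $(\Omega_*/A)^2$ or more.

For short pulses we also obtain the prefactor (Appendix 5.5).

**Result 4.** *Take isotropic relaxation, static errors and $V=AS_z$. Let the block contain one central pulse of length $t_p$, within $\varepsilon$ of a unitary cycle. For small $\xi=\varepsilon+t_p/\tau+A\tau$, the rate $\Gamma=\limsup_{t\to\infty}(-t^{-1}\ln|W|)$ of the nested sequence obeys*

$$\Gamma\le(1+C\xi)\,\frac{A^2\tau^2}{T_1}\times\begin{cases}1/48,&d=2,\\[2pt]1/9,&d=3.\end{cases}\tag{8}$$

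For $d=2$, the leading term is the small-$\tau$ limit of the perfect-pulse rate in Ref. [1]. Pulse errors thus cost only a small relative correction, however long $T_1$ is.

## 4. Conclusion

We determined, up to constant factors, how long a nuclear spin can be protected by an imperfect drive on a strongly coupled fluctuator. Fixed periodic drives generically lose their gain as the electron becomes longer lived. A nested choice of phases keeps the gain for every $T_1$, and with chirped pulses it reaches the limit for all waveforms.

We have not optimized the constants in Eq. (7) or evaluated the thresholds in Result 3. The model assumes secular coupling, independently addressed transitions, exact phase shifts and high-temperature Markovian relaxation. Transverse hyperfine terms and fast non-Markovian noise are left open.

## 5. Appendix 1: Coherence under nested decoupling

### 5.1 Stability of the sequence

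Let $U_n(R)$ be the product of the first $n$ blocks of the nested sequence built from a matrix $R$.

**Lemma 1.** *There is $\varepsilon_0>0$ with the following property. If $M$ is a unitary cycle and $R$ is any complex matrix with $\det R=\det M$ and $\varepsilon=\|R-M\|\le\varepsilon_0$, then $\|U_n(R)-U_n(M)\|\le C\varepsilon$ for all $n$.*

*Proof.* We use three facts about cycles.

1. $M^d$ is a multiple of the identity.
2. $M$ and $\Pi$ act identically on diagonal matrices by conjugation.
3. If $B$ is diagonal with $\det B=1$, then $MB=\Lambda M\Lambda^{-1}$, where $\Lambda$ is diagonal with entries $\Lambda_0=1$ and $\Lambda_{m+1}=\Lambda_mB_m$.

*Phases.* Write $j=ld+r$ with $0\le r<d$. Set $\kappa_j=2\pi l/(d+1)$ if $r=0$, and $\kappa_j=2\pi l/d$ otherwise. Define $K_j=\mathrm{diag}(e^{-im\kappa_j})$ and

$$\Phi_{j+1}=\Phi_j\,\Pi^{j+1}K_jK_{j+1}^\dagger\Pi^{-j-1}.$$

The phase differences between adjacent entries of $\Phi_j$ are the values in the table.

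Let $P_j$ be the product of the first $j$ factors of $\mathcal N(M)$. Induction and fact 2 give $\Phi_j^\dagger P_j=M^jK_j$. Hence

$$\mathcal N\big(M(1+E)\big)=\mathcal N(M)\Big[1+\sum_{j=0}^{d^2}K_j^\dagger M^{-j}EM^jK_j+O(\|E\|^2)\Big].\tag{9}$$

Suppose that $E$ has zero diagonal. Then so does $M^{-j}EM^j$, which depends only on $r$ by fact 1. At fixed $r$, the sum over $l$ multiplies the $(m,m')$ entry by $\sum_le^{i(m-m')\kappa_j}$. This vanishes for $m\ne m'$, because $l$ takes $d+1$ values when $r=0$ and $d$ values otherwise. The first-order term in Eq. (9) is therefore zero.

*One step.* Write $R=M(1+E_0)(1+E_1)$, with $E_0$ diagonal, $E_1$ of zero diagonal, and both $O(\varepsilon)$. Since $\mathrm{tr}E_1=0$, we have $\det(1+E_1)=1+O(\varepsilon^2)$. The determinant condition then gives $1+E_0=\mu B$, with $\mu=1+O(\varepsilon^2)$ and $\det B=1$.

By fact 3, there is a diagonal $\Lambda=1+O(\varepsilon)$ such that

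$$R=\mu\,\Lambda M(1+E_2)\Lambda^{-1},$$

where $E_2=\Lambda^{-1}E_1\Lambda$ has zero diagonal. The map $\mathcal N$ commutes with diagonal conjugation, so

$$\mathcal N(R)=\Lambda\,[\mathcal N(M)+O(\varepsilon^2)]\,\Lambda^{-1}.$$

Since $N\equiv1\pmod d$, $\mathcal N(M)$ is again a unitary cycle. It has the same determinant as $\mathcal N(R)$.

*Iteration.* Put $R_k=\mathcal N^k(R)$, $M_k=\mathcal N^k(M)$ and $\varepsilon_k=2^{1-2^k}\varepsilon$. For small $\varepsilon_0$, repeating the step gives diagonal matrices $G_k$ with

$$\|G_k^{-1}R_kG_k-M_k\|\le\varepsilon_k,\qquad G_0=1,\qquad G_k^{-1}G_{k+1}=1+O(\varepsilon_k).$$

They converge to some $G=1+O(\varepsilon)$, and

$$G^{-1}R_kG=M_k+O(\varepsilon_k).\tag{10}$$

If $n=\sum_kn_kN^k$ in base $N$, then $U_n(R)$ contains $n_k\le d^2$ copies of each $R_k$. Each copy is conjugated by a diagonal unitary that does not depend on $R$. Therefore

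$$\|G^{-1}U_n(R)G-U_n(M)\|\le\prod_k(1+C\varepsilon_k)^{d^2}-1=O(\varepsilon).$$

Removing $G$ costs a further $O(\varepsilon)$. ∎

### 5.2 Absence of residual coupling

Let $U(t;s)$ be the propagator of $D+sV/2+H_c(t)$ for complex $s$, so that $U_\pm=U(\,\cdot\,;\pm1)$. It is entire in $s$ and has determinant one. The block propagator obeys

$$\|R(s)-R(0)\|\le e^{|s|\theta/2}-1.$$

Rescale the nearby cycle by a phase so that it has determinant one. For small $\varepsilon_*$, Lemma 1 then applies throughout a disc $|s|\le c/\theta$.

On this disc, $U(t;s)$ and its inverse are bounded by $C$ for all $t$, since an incomplete block adds only a bounded factor. The propagator between any two times is then bounded as well. For small $\theta_*$, Cauchy's estimate gives

$$\|U_+(t,t')-U_-(t,t')\|\le C\theta.\tag{11}$$

*Drift.* Apply the same argument to a complex shift of $D$. It gives $\|U_D(t;s)^{-1}U_{D'}(t;s)-1\|\le C\tau\|D-D'\|$.

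If $D$ is piecewise constant and changes at times $t_i$, the propagator from $t'$ to $t$ is

$$U_{D_n}(t)\prod_i\big[U_{D_i}(t_i)^{-1}U_{D_{i-1}}(t_i)\big]\,U_{D_0}(t')^{-1},$$

with the product ordered in time. Its norm is at most $C\exp(C\tau\sum_i\|D_i-D_{i-1}\|)$. A general drift of bounded variation is a limit of such cases. Cauchy's estimate again gives Eq. (11) for $t-t'\le T_1$.

### 5.3 Including relaxation

Result 3 follows from Eq. (11) and the next lemma.

**Lemma 2.** *Suppose that $\|U_+(t,t')-U_-(t,t')\|\le q\le c$ whenever $0\le t-t'\le T_1$. Then $|\ln W(t)|\le C(q+q^2t/T_1)$.*

*Proof.* Take a window of length at most $T_1$, and measure propagators from its start. Put $X=U_+ZU_-^\dagger$. Then

$$\dot Z=\mathcal L_tZ,\qquad\mathcal L_tZ=U_+^\dagger\,\mathcal L(U_+ZU_-^\dagger)\,U_-.\tag{12}$$

The operator $\mathcal L_t$ is self-adjoint, nonpositive and of norm at most $\eta/T_1$. It annihilates $Q=U_+^\dagger U_-=1+O(q)$.

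Let $\mathcal T$ be the evolution of $X$ over the window. Replacing $U_+$ by $U_-$ changes it by $O(q)$. After this replacement it fixes $1$ and preserves tracelessness. It also contracts traceless operators, by a factor $1/e$ or better over a full window.

The element $\langle1,\mathcal T1\rangle$ needs a finer estimate. Start from $Z=1$. Since $\mathcal L_t1=\mathcal L_t(1-Q)$, we have $Z-1=O(q)$ throughout the window. Moreover,

$$\frac d{dt}\langle1,Z\rangle=\langle1-Q,\mathcal L_t(Z-Q)\rangle=O(q^2/T_1).$$

Because $\det Q=1$, we also have $\langle Q,1\rangle=1+O(q^2)$. Thus

$$\langle1,\mathcal T1\rangle=\langle Q,Z\rangle=\langle Q,1\rangle+\langle1,Z-1\rangle+\langle Q-1,Z-1\rangle=1+O(q^2).$$

Now write $X=x1+Y$ with $Y$ traceless, so that $W=xd$. Let $u=\|Y\|_2/|x|$, which starts at $u_0\le\sqrt{d-1}$. For small $q$, successive full windows give

$$x_{n+1}/x_n=1+O(q^2+qu_n),\qquad u_{n+1}\le u_n/2+Cq.$$

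Hence $u_n\le2^{-n}u_0+2Cq$. The first estimate also holds for a final partial window. Summing its logarithm proves the lemma. ∎

### 5.4 Chirped block

Drive one transition at full amplitude, so its Rabi frequency is some $\Omega'\in[\Omega/2,\Omega]$. For a fixed small $\epsilon$, sweep the frequency over $\pm(\Delta+\Omega/\epsilon)$ at the rate $\alpha=\epsilon\Omega^2/4$. This takes at most $8/(\epsilon^2\Omega_*)$.

In the frame of the sweep, the Hamiltonian is $(w\sigma_z+\Omega'\sigma_x)/2$, with $w$ linear in time. Put $\omega=(w^2+\Omega'^2)^{1/2}$. In the adiabatic frame, the field has a longitudinal component $\omega$ and a transverse component of size $\alpha\Omega'/\omega^2$. It is therefore tilted by an angle $\chi$ with

$$\tan\chi=\alpha\Omega'/\omega^3\le\epsilon.$$

Rotating once more by $\chi$ leaves an off-diagonal term of norm $|\dot\chi|/2$. Since $\chi$ has a single maximum, the adiabatic-frame propagator differs from a diagonal unitary by at most

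$$\tfrac12\Big(\chi_{\rm initial}+\chi_{\rm final}+\int|\dot\chi|\,dt\Big)=\chi_{\max}\le\epsilon.$$

At the two ends of the sweep, the field lies within an angle $\epsilon$ of opposite poles. The sweep is thus within $2\epsilon$ of an exact exchange of the two levels, up to phases.

For $d=3$, sweep the transition $1\leftrightarrow2$ and then $0\leftrightarrow1$. The result is within $4\epsilon$ of a unitary cycle. Choosing $\epsilon=\varepsilon_*/4$ gives the required block with $\tau=C/\Omega_*$.

### 5.5 Prefactor for short pulses

Let $M(s)$ be the block in which the pulse is replaced by an instantaneous unitary cycle, with $V$ acting for the whole time $\tau$. On $|s|\le c/\theta$ we have $R(s)=M(s)+O(\xi)$. By fact 3, $M(s)$ is conjugate to $M(0)$ by a diagonal matrix that is bounded and has a bounded inverse. Lemma 1 therefore gives $U_n(R(s))-U_n(M(s))=O(\xi)$ on the disc.

Define the accumulated phase operator

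$$F(t)=2iU^{-1}\partial_sU\big|_{s=0}=\int_0^tU^\dagger VU\,dt'.$$

Cauchy's estimate gives $F=F_{\rm id}+O(\xi\theta)$ at the block ends, where $F_{\rm id}$ is the value for perfect pulses. Integrating over one block extends this to all times. Cauchy's estimate also gives $Q=U_+^\dagger U_-=1+iF+O(\theta^2)$, with propagators now measured from time zero.

Write $Q\propto1+f$ and $Z=z(1+y)$, with $f$ and $y$ traceless, so that $f=iF+O(\theta^2)$. For isotropic relaxation, Eq. (12) reads $T_1\dot Z=Q\langle Q,Z\rangle-Z$. Equivalently,

$$T_1\frac{\dot z}z=-\frac{\langle f,f-y\rangle}{1+\|f\|_2^2},\qquad T_1\dot y=\frac{1+\langle f,y\rangle}{1+\|f\|_2^2}\,(f-y).$$

By the proof of Lemma 2, $y=O(\theta)$ at late times, and $|W|$ is then comparable to $|z|$. For any constant $f_0=O(\theta)$, these equations give

$$-T_1\frac d{dt}\ln|z|=\|f-f_0\|_2^2-\|y-f_0\|_2^2+T_1\frac d{dt}\Big[\mathrm{Re}\langle f_0,y\rangle-\tfrac12\|y-f_0\|_2^2\Big]+O(\theta^4).$$

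The total derivative averages to zero, and the second term is nonpositive. Choose $f_0$ to be $i$ times the time average of $F_{\rm id}$. Then $T_1\Gamma$ is at most the time variance of $F_{\rm id}$ in the norm $\|\cdot\|_2$, plus $O(\xi\theta^2)$.

For $d=2$, each diagonal entry of $F_{\rm id}$ is a triangular wave with slopes $\pm A/2$, of variance $A^2\tau^2/48$. For $d=3$, the slopes cycle through $A$, $0$ and $-A$, each for a time $\tau$. The variance is $A^2\tau^2/9$ in either cyclic order. This proves Eq. (8).

## 6. Appendix 2: Limits on the coherence time

### 6.1 Periodic drives

Without relaxation, one period acts as the unitary map $\mathcal UX=U_+(P)XU_-(P)^\dagger$. We first show that its spectrum is generically simple. The discriminant of $\mathcal U$ is real-analytic in $D$, so it suffices to find one $D$ at which it is nonzero.

Take $D=D^0+(2\pi n/P)S_z$ with $n\to\infty$. In the frame of $D\pm V/2$, the integrals of $H_c$ over subintervals of the period tend to zero uniformly, by the Riemann–Lebesgue lemma. One integration by parts shows that the propagators in this frame tend to $1$. The eigenvalues of $\mathcal U$ thus tend to

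$$\exp\{-iP[D^0_m-D^0_{m'}+(V_m+V_{m'})/2]\}.$$

Those with $m=m'$ are distinct because $AP\notin\pi\mathbb Z$. The linear forms $D^0_m-D^0_{m'}$ with $m\ne m'$ are nonzero and distinct. A generic $D^0$ therefore separates all the eigenvalues.

Now fix any $D$ with simple spectrum. The normalized eigenvectors of $\mathcal U$ have the form $E=\sqrt d\,|\phi_+\rangle\langle\phi_-|$, where $\phi_\pm$ are unit eigenvectors of $U_\pm(P)$. The evolved operator $E(t)=U_+EU_-^\dagger$ still has rank one, so $|\langle1,E(t)\rangle|^2\le1/d$.

By nondegenerate perturbation theory in $1/T_1$, relaxation changes the modulus of the corresponding eigenvalue to

$$1+\int_0^P\langle E(t),\mathcal LE(t)\rangle\,dt+O(T_1^{-2})\le1-\Big(1-\frac1d\Big)\frac P{T_1}+O(T_1^{-2}).$$

Here the remainder depends on the drive and on $D$. The perturbed eigenvectors tend to an orthonormal basis, and $\|X\|_2$ does not increase within a period. Since $|W|\le d\|X\|_2$ and $\|X(0)\|_2\le d^{-1/2}$, Eq. (3) follows.

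### 6.2 A sum rule

We need a weak form of the Zakharov–Shabat trace formula [18], which we prove directly. Let $a(\delta)$ be the amplitude to remain in the top level after a time $t$ under $\delta(S_z-S)+H_c$. Let $\ell=1-|a|^2$ be the probability of leaving it. We claim that

$$\ell\le\frac{\Omega^2t^2}4,\qquad\int_{\mathbb R}\ell\,d\delta\le\frac\pi2\,\Omega^2t.\tag{13}$$

The first bound holds because the top level couples to the others with strength at most $\Omega/2$.

For the second, note that $a$ is entire and that $|a|\le1$ for $\mathrm{Im}\,\delta\ge0$. At $\delta=iy$ with $y>0$, the component $b$ on the other levels obeys $d\|b\|/dt\le-y\|b\|+\Omega/2$. Thus $\|b\|\le\Omega/(2y)$, and

$$|1-a(iy)|\le\frac{\Omega^2t}{4y}.$$

The function $h=\mathrm{Re}(1-a)$ is bounded, harmonic and nonnegative in the upper half-plane. Poisson's formula gives

$$\frac1\pi\int\frac{y^2h(\delta)}{\delta^2+y^2}\,d\delta=y\,h(iy)\le\frac{\Omega^2t}4.$$

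Letting $y\to\infty$ and using $\ell\le2h$ proves the claim. The bottom level obeys the same bounds, by the same argument in the lower half-plane.

Let $U$ be generated by $H=\delta S_z+H_c$, starting from any chosen time. Define

$$\sigma=S_z/\|S_z\|_2,\qquad\sigma_t=U\sigma U^\dagger,\qquad g(t)=\langle\sigma_t,\sigma\rangle.$$

For $d\le3$, $S_z$ is proportional to the difference of the projectors on the top and bottom levels. Hence $g\ge1-\ell_{\rm top}-\ell_{\rm bottom}$.

Let $t\le1/(8\Omega_*)$. If $\Delta\le\Omega$, the first bound in Eq. (13) gives $\ell\le1/64$. If $\Delta\ge\Omega$, the second gives $\overline\ell\le\pi/16$. In both cases

$$\overline{g(t)}\ge\tfrac12.\tag{14}$$

### 6.3 Decay under an arbitrary drive

Divide time into windows of length

$$T=\min\{1/(8\Omega_*),\;1/A,\;T_1/\eta\},$$

and call one of them $[0,T]$. Write $X=x1+Y$ with $Y$ traceless. Put $\nu=\|X\|_2$ and $v=\|V\|_2\in[A/2,A]$. Equation (2) gives

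$$\frac d{dt}\nu^2=2\langle Y,\mathcal LY\rangle,\qquad|\dot x|\le v\|Y\|_2,$$

$$\Big|\frac d{dt}\langle\sigma_t,Y\rangle+ivxg\Big|\le\Big(A+\frac\eta{T_1}\Big)\|Y\|_2.$$

The drive has dropped out of the last line, except through $\sigma_t$ and $g$. Define

$$J=\int_0^T\|Y\|_2^2\,dt,\qquad g_T=\frac1T\int_0^T\sin(\pi t/T)\,g(t)\,dt.$$

Multiply the expression inside the last absolute value by $\sin(\pi t/T)$ and integrate by parts. Then replace $x(t)$ by $x(t_1)$, where $t_1$ maximizes $|x|$ in the window, using $|x(t)-x(t_1)|\le v\int\|Y\|_2$. This gives

$$vT|g_T||x(t_1)|\le\Big(\frac\pi T+A+\frac\eta{T_1}+v^2T\Big)\int_0^T\|Y\|_2\,dt\le7\sqrt{J/T}.$$

Since $\nu$ is nonincreasing, $|x(t_1)|^2\ge\nu(T)^2-J/T$. Together with $vT|g_T|\le1$, this yields

$$J\ge\frac{v^2T^3g_T^2\,\nu(T)^2}{98}.$$

We also have $\nu(T)\ge\nu(0)/e$, because $T\le T_1/\eta$. Therefore

$$\ln\frac{\nu(0)}{\nu(T)}\ge\frac J{T_1\nu(0)^2}\ge\frac{v^2T^3g_T^2}{98e^2\,T_1}.$$

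Equation (14) gives $\overline{g_T}\ge1/\pi$, so $\overline{g_T^2}\ge1/\pi^2$. This holds in every window, whatever the state at its start. Summing over windows, and using $|W|\le d\nu$ with initial value $\nu\le d^{-1/2}$, we obtain

$$\overline{\ln|W(t)|}\le\ln\sqrt d-c\,A^2T^2\,\frac{t-T}{T_1}.$$

Finally, $AT_1\ge1$ implies $A^2T^2\ge cA^2/(A^2+\Omega_*^2)$, while $A^2T^3/T_1\le1$. This proves Eq. (4).

## References

1. M. Chen, W. K. C. Sun, K. Saha, J.-C. Jaskula and P. Cappellaro, arXiv:1801.01375 (2018).
2. P. C. Maurer et al., *Science* **336**, 1283 (2012).
3. A. Reiserer et al., *Phys. Rev. X* **6**, 021040 (2016).
4. J. Bergli and L. Faoro, *Phys. Rev. B* **75**, 054515 (2007).
5. I. Cohen, T. Unden, F. Jelezko and A. Retzker, arXiv:1703.01596 (2017).
6. M. Burgelman, P. Forni and A. Sarlette, arXiv:2201.09849 (2022).
7. M. Joos, D. Bluvstein, Y. Lyu, D. M. Weld and A. Bleszynski Jayich, arXiv:2101.09654 (2021).
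8. J. S. Waugh, *J. Magn. Reson.* **50**, 30 (1982).
9. M. H. Levitt, R. Freeman and T. Frenkiel, *J. Magn. Reson.* **50**, 157 (1982).
10. R. Tycko and A. Pines, *Chem. Phys. Lett.* **111**, 462 (1984).
11. R. Tycko, A. Pines and J. Guckenheimer, *J. Chem. Phys.* **83**, 2775 (1985).
12. Ē. Kupče and R. Freeman, *J. Magn. Reson. A* **115**, 273 (1995).
13. T. E. Skinner, arXiv:1403.6447 (2014).
14. G. T. Genov, D. Schraft, N. V. Vitanov and T. Halfmann, *Phys. Rev. Lett.* **118**, 133202 (2017).
15. D. D'Alessandro, P. Singkanipa and D. Lidar, arXiv:2604.25807 (2026).
16. K. Khodjasteh et al., *Nat. Commun.* **4**, 2045 (2013).
17. A. M. Souza, G. A. Álvarez and D. Suter, *Phys. Rev. Lett.* **106**, 240501 (2011).
18. V. E. Zakharov and A. B. Shabat, *Sov. Phys. JETP* **34**, 62 (1972).
19. V. Tripathi et al., arXiv:2407.04893 (2024).
20. Y. Iiyama et al., arXiv:2405.14752 (2024).
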